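# Categorification of the Hecke–Kiselman monoids of all oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grensing and Mazorchuk categorified the Catalan monoid by exact functors on representations of a linearly oriented quiver of type A, and observed that their theorem fails for other quivers. We show that, after one vertex is adjoined, it holds for every finite quiver without loops, even with oriented cycles. We also determine all 2-morphisms and give a presentation of the resulting 2-category. The key fact is that an element of the Hecke–Kiselman monoid of an oriented graph is determined by the directed walks it contains as subwords. This also proves a conjecture of Grensing and a conjecture of Collina and D'Andrea.

## 1. Introduction

Throughout, $k$ is a field and $Q$ is a finite quiver without loops, with vertex set $V$. Multiple arrows and oriented cycles are allowed. Write $x\to y$ if there is at least one arrow from $x$ to $y$. Let $H(Q)$ be the monoid generated by $V$ with relations

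$$xx=x,\qquad\qquad xyx=xy=yxy\quad\text{whenever } x\ne y \text{ and } y\not\to x. \tag{1}$$

In particular, non-adjacent vertices commute. If $Q$ has no 2-cycles, $H(Q)$ is the *Hecke–Kiselman monoid* [GaM] of the underlying oriented graph. On a 2-cycle we impose no relation; the braid relation used there in [GaM] is discussed in Section 6. The quiver $1\to2\to\dots\to n-1$ gives the Catalan monoid $\mathcal C_n$.

### Previous results

Grensing and Mazorchuk [GrM1, Theorem 1] attach exact endofunctors $G_x$ of $\operatorname{rep}Q$ to the vertices of the linearly oriented quiver. They show that compositions of these functors are indecomposable or zero, that they categorify $\mathcal C_n$, and that they induce the linear representation of [GaM]. They note that the theorem fails already for $1\to2\leftarrow3$.

The strongest related results that I know are the following.

* For *admissible tree* quivers, which include all quivers of type A, the dual functors generate $H(Q)$ [GrM2]. Their compositions can decompose, and the indecomposable 1-morphisms form a different monoid.
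* Grensing [Gr] conjectured that (1) is a presentation of the monoid of projection functors of every acyclic quiver. She proved this for several families, including type A and bipartite trees.
* Faithful representations by $|V|\times|V|$ integer matrices are known for complete acyclic graphs [KM], and for type A and certain further families [Fo]. Ganyushkin and Mazorchuk asked whether their representation is faithful for all Dynkin quivers [GaM, §3.2]. Forsberg asked whether a faithful integer representation of this size always exists [Fo, §1].
* Collina and D'Andrea [CD] conjectured that, for acyclic $Q$, the monoid $H(Q)$ is the dynamics monoid of an update system on $Q$. They proved this for complete acyclic graphs.
* Normal forms are known for all oriented graphs [MO, AD], and a faithful action is known for the oriented cycle [Le].

### New results

A *framing* $\widehat Q$ of $Q$ is obtained by adding a vertex $\infty$ and some arrows $x\to\infty$ with $x\in V$, so that every vertex has a path to $\infty$. For example, add one arrow from each vertex.

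Let $\mathcal X$ be a small model of the category of finite-dimensional nilpotent representations of $\widehat Q$. For acyclic $Q$, nilpotence is automatic. For $x\in V$, the functor $G_x$ replaces the space $M_x$ of a representation $M$ by $\bigoplus_{a:x\to y}M_y$; the precise definition is in Section 3. No functor is attached to $\infty$. For a word $u=u_1\cdots u_m$ in $V$, put $G_u=G_{u_1}\cdots G_{u_m}$.

As in [GrM1], let $\mathcal G$ be the 2-category with the single object $\mathcal X$, whose 1-morphisms are the functors isomorphic to summands of finite direct sums of the $G_u$, and whose 2-morphisms are all natural transformations. We regard $\mathcal G$ as a monoidal category.

A *walk* is a nonempty word $x_0\cdots x_r$ with $x_0\to\dots\to x_r$ in $Q$. *Subword* always means a subsequence, not necessarily consecutive. Let $W(u)$ be the set of walks that are subwords of $u$.

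**Theorem A.** *Let $Q$ be any finite quiver without loops, with any framing.*

**(a)** *Every $G_u$ is exact, nonzero and indecomposable, and $G_u\cong G_v$ if and only if $u=v$ in $H(Q)$. The isomorphism classes of indecomposable 1-morphisms form a monoid isomorphic to $H(Q)$, and the split Grothendieck ring of $\mathcal G$ is $\mathbb Z[H(Q)]$. The 2-category $\mathcal G$ is finitary exactly when $Q$ is acyclic.*

**(b)** *The space $\operatorname{Hom}(G_u,G_v)$ is one-dimensional if $W(u)\subseteq W(v)$, and is zero otherwise.*

**(c)** *Up to equivalence, $\mathcal G$ is the additive $k$-linear monoidal category freely generated by objects $G_x$ and morphisms $\eta_x:\mathrm{Id}\to G_x$, subject only to the invertibility of $G_x\eta_x$ and $\eta_xG_x$ for all $x$, and of $G_xG_y\eta_x$ and $\eta_yG_xG_y$ whenever $x\neq y$ and $y\not\to x$.*

**(d)** *Let $Q$ be acyclic, with $z_{xy}$ arrows from $x$ to $y$. In the basis of indecomposable injectives, the action on the Grothendieck group of $\operatorname{rep}Q\subset\mathcal X$ is the representation of [GaM, Fo] with weights $z_{xy}$. It is faithful if there is at most one walk between any two vertices, in particular for every tree. For every acyclic graph, it is faithful for a suitable choice of the multiplicities $z_{xy}$.*

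For the linearly oriented quiver, restriction to $\operatorname{rep}Q$ gives back the functors of [GrM1]. To my knowledge, (c) is new even in that case. The basis of the proof is the following result.

**Theorem B.** *Two words $u,v$ are equal in $H(Q)$ if and only if $W(u)=W(v)$.*

**Corollary C.**

1. *The projection functors of $Q$ generate exactly $H(Q)$. In particular, Grensing's conjecture holds.*
2. *The conjecture of Collina and D'Andrea holds.*
3. *For every $Q$, the monoid $H(Q)$ embeds in $\mathrm{Mat}_N(\mathbb Z)$ for some $N$. If $Q$ is acyclic, one can take $N=|V|$.*

Section 6 shows that the framing is needed for every connected acyclic quiver except those of [GrM1, Theorem 1], and that Corollary C(1) cannot be extended to all graphs with unoriented edges.

## 2. Words and walks

Comparing words by their subwords goes back to Simon's work on piecewise testable languages. The rigidity argument below is modelled on the uniqueness of cores of graphs.

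A *map* $\phi:u\to v$ between words is a letter-preserving function from the positions of $u$ to those of $v$ such that, for $i<j$,

$$u_i\to u_j\ \Longrightarrow\ \phi(i)<\phi(j),\qquad\qquad u_i=u_j\ \Longrightarrow\ \phi(i)\le\phi(j).$$

Composites of maps are maps. A *move* is one of the following replacements of a consecutive factor:

* an *insertion* $\varnothing\rightsquigarrow x$;
* a *merge* $xx\rightsquigarrow x$;
* a *swap* $yx\rightsquigarrow xy$, allowed when $x\ne y$ and $y\not\to x$.

Following the letters through a move gives a map. Hence every sequence of moves has an *underlying map*.

**Lemma 1.** *Every map underlies a sequence of moves. Moreover, a map $u\to v$ exists if and only if $W(u)\subseteq W(v)$.*

*Proof.* Let $\phi:u\to v$ be a map. If $\phi(i)>\phi(i+1)$, then $u_i\ne u_{i+1}$ and $u_i\not\to u_{i+1}$. We may therefore swap these two letters, and $\phi$ is this swap followed by a map with fewer inversions. Repeating, we reach a weakly increasing map. Its fibres are blocks of consecutive equal letters, so it is a composite of merges and insertions.

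A map sends an occurrence of a walk to an occurrence of the same walk. So its existence implies $W(u)\subseteq W(v)$.

Conversely, assume $W(u)\subseteq W(v)$. Let $W_i$ be the finite nonempty set of walks having an occurrence in $u$ that ends at position $i$. For $p\in W(v)$, let $\ell(p)$ be the least position at which an occurrence of $p$ in $v$ ends. Put

$$\phi(i)=\max_{p\in W_i}\ell(p).$$

This function preserves letters. Let $i<j$. If $u_i=u_j$, then $W_i\subseteq W_j$, so $\phi(i)\le\phi(j)$. If $u_i\to u_j$, choose $p\in W_i$ with $\ell(p)=\phi(i)$. Then $pu_j\in W_j$, so $\phi(j)\ge\ell(pu_j)>\ell(p)=\phi(i)$. ∎

The following identities in $H(Q)$ are standard (see [Gr]):

$$\begin{aligned}xsx&=xs&&\text{if no letter of the word } s \text{ has an arrow to } x,\\ xsx&=sx&&\text{if } x \text{ has no arrow to a letter of } s.\end{aligned}\tag{2}$$

For the first, write $s=s'y$ and use induction: $xs'yx=xs'xyx=xs'xy=xs'y$. The second is symmetric.

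Following [KM, AD], call a word *reduced* if between any two occurrences of any letter $x$ there is

* **(in)** a letter $y$ with $y\to x$, and
* **(out)** a letter $z$ with $x\to z$.

By (2), a shortest word representing an element of $H(Q)$ is reduced.

**Lemma 2.** *If $u,v$ are reduced and $W(u)=W(v)$, then $u$ and $v$ differ only by commutations of non-adjacent vertices.*

*Proof.* We first show that every map $\chi:u\to u$ is the identity. Suppose that $\chi(i)>i$, with $i$ as large as possible. By (out), there is $j$ with $i<j<\chi(i)$ and $u_i\to u_j$. Then $\chi(j)>\chi(i)>j$, contradicting the choice of $i$. Similarly, suppose that $\chi(i)<i$, with $i$ as small as possible. By (in), there is $j$ with $\chi(i)<j<i$ and $u_j\to u_i$. Then $\chi(j)<\chi(i)<j$, again a contradiction. The same argument applies to $v$.

Lemma 1 gives maps $\phi:u\to v$ and $\psi:v\to u$, which must therefore be mutually inverse. Suppose $i<j$ and $\phi(i)>\phi(j)$. Then $u_i\not\to u_j$ because $\phi$ is a map, and $u_j\not\to u_i$ because $\psi$ is a map. The sorting procedure of Lemma 1 exchanges only such inverted pairs. Since $\phi$ is bijective, no merges or insertions are needed. ∎

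**Proof of Theorem B.** The two sides of each relation (1) can be turned into each other by moves. This is clear for $xx=x$. For $x\neq y$ and $y\not\to x$ we have

$$xy\rightsquigarrow xyx\rightsquigarrow xxy\rightsquigarrow xy,\qquad xy\rightsquigarrow yxy\rightsquigarrow xyy\rightsquigarrow xy.$$

By Lemma 1, words that are equal in $H(Q)$ contain the same walks. Conversely, if $W(u)=W(v)$, replace $u$ and $v$ by reduced representatives and apply Lemma 2. ∎

This also reproves the theorem of [AD] that reduced representatives are unique up to commutations.

Write $u\le v$ if $W(u)\subseteq W(v)$. By Theorem B this is a partial order on $H(Q)$. By Lemma 1 it is compatible with multiplication.

## 3. Ideals and functors

In this section $A$ is the path algebra of either $Q$ or $\widehat Q$. Paths are composed from left to right, so representations are right modules. Let $\mathfrak m$ be the ideal generated by the arrows. Our functors act on finite-dimensional modules killed by a power of $\mathfrak m$.

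For $x\in V$, put $J_x=A(1-e_x)A$, where $e_x$ is the trivial path at $x$. As there are no loops, $J_x$ is spanned by all paths other than $e_x$. Put $J_u=J_{u_1}\cdots J_{u_m}$ and $J_\varnothing=A$. The description of the functors through these ideals follows [GrM2].

Write $\bar p$ for the sequence of vertices of a path $p$.

**Lemma 3.** *The ideal $J_u$ is spanned by the paths $p$ for which $\bar p$ is not a subword of $u$. Consequently $J_u\supseteq J_v$ if and only if $u\le v$.*

*Proof.* The first claim holds for the empty word. Assume it for $u$. Then $J_{xu}=A(1-e_x)J_u$ is spanned by the paths having a terminal segment that lies in $J_u$ and does not start at $x$. There are three cases for a path $p$.

* If $p$ does not start at $x$, then $p\in J_{xu}$ if and only if $p\in J_u$. Also, $\bar p$ is a subword of $xu$ if and only if it is a subword of $u$.
* If $p=e_x$, then $p\notin J_{xu}$, and $\bar p$ is a subword of $xu$.
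* If $p=aq$ with $a$ an arrow starting at $x$, then $q$ does not start at $x$. So $p\in J_{xu}$ if and only if $q\in J_u$. Also, $\bar p=x\bar q$ is a subword of $xu$ if and only if $\bar q$ is a subword of $u$.

This proves the first claim. The second follows because every walk is the vertex sequence of a path. ∎

**Proof of Corollary C(1).** Take $A=kQ$. The projection functor $F_x$ divides a module by the sum of its submodules isomorphic to the simple module at $x$. Thus $F_xM=M/\{m: mJ_x=0\}$. By induction, the composite $F_u=F_{u_1}\cdots F_{u_m}$ satisfies

$$F_uM\cong M/\{m: mJ_u=0\},$$

naturally in $M$. In particular, $F_u(A/J_v)=0$ if and only if $J_u\subseteq J_v$. Hence $F_u\cong F_v$ if and only if $J_u=J_v$. By Lemma 3 and Theorem B, this means that $u=v$ in $H(Q)$. ∎

For $J=J_u$, define

$$G_J=\operatorname{Hom}_A(J,-),\qquad (fa)(j)=f(aj),$$

and put $G_x=G_{J_x}$. For acyclic quivers this is the functor of [GrM1]; see [GrM2, §3.6]. We have $e_yJ_x=e_yA$ for $y\ne x$, and $e_xJ_x=\bigoplus_{a:x\to y}aA$. Therefore

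$$(G_xM)_y=M_y\quad(y\ne x),\qquad\qquad (G_xM)_x=\bigoplus_{a:x\to y}M_y. \tag{3}$$

Since $\mathfrak m^{|u|}\subseteq J$, only finitely many paths $p\in J$ have no proper initial segment in $J$. The ideal $J$ is the direct sum of the corresponding projective modules $pA$. So $G_J$ is exact and preserves finite dimension. It also preserves nilpotence: if $M\mathfrak m^N=0$, then $\mathfrak m^{|u|+N}$ kills $G_JM$, because $\mathfrak m^{|u|+N}J\subseteq J\mathfrak m^N$.

Let $K=J_v$. As $J$ is a projective right module, multiplication $J\otimes_AK\to JK$ is an isomorphism. Adjunction gives isomorphisms

$$G_{JK}\xrightarrow{\ \sim\ }G_JG_K,\qquad f\mapsto\bigl(j\mapsto(j'\mapsto f(jj'))\bigr). \tag{4}$$

They are associative and commute with restriction to smaller ideals. In particular $G_u\cong G_{J_u}$.

The next statement is the only place where the framing is used.

**Proposition 4.** *Let $A=k\widehat Q$, $J=J_u$ and $K=J_v$. If $K\subseteq J$, then restriction is a basis of $\operatorname{Hom}(G_J,G_K)$. Otherwise this space is zero.*

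*Proof.* Let $\tau:G_J\to G_K$ be a natural transformation. The bimodule $M_N=J/J\mathfrak m^N$, viewed as a right module, lies in $\mathcal X$. Let $\pi_N\in G_JM_N$ be the quotient map, and put $h_N=\tau(\pi_N):K\to M_N$.

Left multiplication $l_a$ by $a\in A$ is an endomorphism of the right module $M_N$, and $l_a\circ\pi_N=\pi_Na$. By naturality and $A$-linearity of $\tau$,

$$l_a\circ h_N=\tau(l_a\circ\pi_N)=\tau(\pi_Na)=h_Na.$$

So $h_N$ is a bimodule homomorphism. By naturality, the $h_N$ are compatible as $N$ varies. They define a bimodule homomorphism $h:K\to\varprojlim M_N$. The target is the space of possibly infinite linear combinations of paths in $J$.

Both $J$ and $K$ contain $e_\infty$. Since $\infty$ is a sink, $h(e_\infty)=e_\infty h(e_\infty)=ce_\infty$ for some $c\in k$. Let $p\in K$ be a path ending at $y$, and choose a path $q$ from $y$ to $\infty$. Then

$$h(p)q=h(pqe_\infty)=pq\,h(e_\infty)=c\,pq.$$

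Now $h(p)=h(p)e_y$, and right multiplication by $q$ is injective on combinations of paths ending at $y$. Hence $h(p)=cp$ for every path $p\in K$. If $K\not\subseteq J$, this forces $c=0$.

For $M\in\mathcal X$, every $f\in G_JM$ factors as $f'\circ\pi_N$ for large $N$. So $\tau(f)=f'\circ h_N$. Thus $\tau=0$ if $K\not\subseteq J$, and $\tau$ is $c$ times restriction otherwise. Restriction is nonzero because $\pi_1(e_\infty)\neq0$. ∎

**Proof of Theorem A(a) and (b).** Part (b) follows from Proposition 4 and Lemma 3. In particular $\operatorname{End}(G_u)=k$, so $G_u$ is nonzero and indecomposable.

If $G_u\cong G_v$, then $W(u)=W(v)$ by (b), so $u=v$ in $H(Q)$. Conversely, if $u=v$ in $H(Q)$, then $J_u=J_v$, so $G_u\cong G_v$.

By the Krull–Schmidt theorem, every 1-morphism is a finite direct sum of functors $G_u$, with uniquely determined multiplicities. Since $G_uG_v=G_{uv}$, the claims about the monoid and the Grothendieck ring follow.

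Finally, by (b), $\mathcal G$ is finitary exactly when $H(Q)$ is finite. If $Q$ is acyclic, there are finitely many walks, so $H(Q)$ is finite by Theorem B. If a word $w$ runs once around an oriented cycle, then the sets $W(w^r)$ are pairwise distinct, so $H(Q)$ is infinite. ∎

## 4. A presentation of the 2-category

Let $\mathcal H$ be the category whose objects are the words in $V$, with one morphism $u\to v$ if $u\le v$ and none otherwise. It is strict monoidal under concatenation.

By (4), sending $u$ to $G_{J_u}$ and morphisms to restrictions gives a strong monoidal functor $\mathcal H\to\mathcal G$. By Theorem A(a) and (b), it identifies $\mathcal G$, up to equivalence, with the additive closure of the $k$-linearization of $\mathcal H$. So Theorem A(c) follows from the next proposition. Tensor products are written by juxtaposition.

**Proposition 5.** *Let $\mathcal M$ be a strict monoidal category with objects $L_x$ and morphisms $\eta_x:\mathbf 1\to L_x$ for $x\in V$. The assignments $x\mapsto L_x$ and $(\varnothing\to x)\mapsto\eta_x$ extend to a strict monoidal functor $\mathcal H\to\mathcal M$ if and only if the morphisms*

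$$L_x\eta_x,\quad \eta_xL_x\quad(x\in V),\qquad\quad L_xL_y\eta_x,\quad \eta_yL_xL_y\quad(x\ne y,\ y\not\to x) \tag{5}$$

*are invertible. The extension is unique.*

The proof treats merges as multiplications of monads and swaps as distributive laws, in the spirit of [Ch].

*Proof.* The corresponding morphisms of $\mathcal H$ are invertible, so the condition is necessary. Assume that it holds. Write $L_u$ and $\eta_u:\mathbf 1\to L_u$ for the tensor products along a word $u$. Call $f:L_u\to L_v$ *unital* if $f\circ\eta_u=\eta_v$. Composites, tensor products and inverses of unital morphisms are unital.

Call a word $t$ *sorted* if its letters are distinct and there is no arrow from a later letter to an earlier one.

**Step 1.** *If $t$ is sorted and $u$ uses only letters of $t$, there is at most one unital morphism $L_u\to L_t$.*

First, $L_{xs}\eta_x$ is invertible if no letter of $s$ has an arrow to $x$. For empty $s$ this is part of (5). For $s=s'y$, consider the commutative square of insertions of $\eta_x$:

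$$\begin{array}{ccc}L_{xs'y}&\longrightarrow&L_{xs'yx}\\ \downarrow&&\downarrow\\ L_{xs'xy}&\longrightarrow&L_{xs'xyx}.\end{array}$$

The vertical arrows are invertible by induction, and the bottom arrow is invertible by (5). Hence so is the top arrow. Symmetrically, $\eta_xL_{sx}$ is invertible if $x$ has no arrow to a letter of $s$.

It follows that $L_t\eta_x$ and $\eta_xL_t$ are invertible for each letter $x$ of $t$. Hence $L_t\eta_t$ and $\eta_uL_t$ are invertible. For unital $f:L_u\to L_t$ we have

$$(fL_t)\circ(\eta_uL_t)=\eta_tL_t,\qquad (L_t\eta_t)\circ f=(fL_t)\circ(L_u\eta_t).$$

The first equation determines $fL_t$, and the second then determines $f$.

**Step 2.** Assign to an insertion, a merge and a swap the unital morphisms

$$\eta_x,\qquad (L_x\eta_x)^{-1},\qquad (L_xL_y\eta_x)^{-1}\circ(\eta_xL_yL_x), \tag{6}$$

tensored with the appropriate identities. A sequence of moves from $u$ to $v$ then has a *value* $L_u\to L_v$. We claim that *the value depends only on the underlying map $\phi$.*

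Moves on disjoint factors commute. The following local replacements preserve the underlying map. They also preserve the value, by Step 1, because each has a sorted target $x$, $xy$ or $xyz$.

1. An insertion followed by a merge involving the new letter is replaced by no move. An insertion followed by a swap involving the new letter is replaced by a single insertion.
2. The sequence $yyx\rightsquigarrow yx\rightsquigarrow xy$ is replaced by $yyx\rightsquigarrow yxy\rightsquigarrow xyy\rightsquigarrow xy$. The sequence $yxx\rightsquigarrow yx\rightsquigarrow xy$ is treated likewise.
3. Two successive swaps at the same place are deleted.
4. The two sequences of three swaps from $zyx$ to $xyz$ are interchanged. Each of them consists of allowed swaps exactly when $xyz$ is sorted.

Using rule 1, bring all insertions to the end. Using rule 2, bring the merges past all swaps, starting with the last merge. The sequence now consists of swaps, then merges, then insertions.

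Swaps never exchange equal letters. So the permutation they perform is determined by $\phi$: it sorts the positions by their $\phi$-values and keeps the order within each fibre. The merges collapse each fibre $x\cdots x$ to $x$, and their value is determined by Step 1. The insertions fill the positions outside the image of $\phi$, so their value is also determined.

It remains to compare two sequences of swaps that perform the same permutation. We use Tits' theorem [BB, Theorem 3.3.1]. It says that any word in the adjacent transpositions can be brought to a reduced expression by braid moves (including commutations) and deletions of squares, and that any two reduced expressions of a permutation are related by braid moves. By rules 3 and 4, these operations keep all swaps allowed and preserve the value. This proves the claim.

By Lemma 1, every map now has a well-defined value.

**Step 3.** *Any two maps $\phi,\psi:u\to v$ have the same value.*

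The pointwise minimum of two maps is a map, so we may assume $\phi\le\psi$ pointwise. Let $m=|u|$. For $0\le r\le m$, let $\chi_r$ agree with $\phi$ on positions at most $r$, and with $\psi$ on the others. Since $\phi\le\psi$, each $\chi_r$ is a map. Also $\chi_0=\psi$ and $\chi_m=\phi$.

For $r\geq1$, let $u'$ be obtained from $u$ by doubling the letter $x=u_r$. The sequence

$$\phi(1),\dots,\phi(r),\psi(r),\dots,\psi(m)$$

defines a map $u'\to v$. Its composites with the two insertions $x\rightsquigarrow xx$ are $\chi_r$ and $\chi_{r-1}$. The values $L_x\eta_x$ and $\eta_xL_x$ of these insertions are equal by Step 1, since their inverses are unital morphisms $L_{xx}\to L_x$. Hence all the $\chi_r$ have the same value.

For $u\le v$, send the morphism $u\to v$ of $\mathcal H$ to the common value of all sequences of moves from $u$ to $v$. This respects composition and tensor products. Any extension must take the values (6) on moves, and moves generate all morphisms of $\mathcal H$. So the extension is unique. ∎

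## 5. Linear representations and update systems

We use the following evident recursion.

> **(∗)** The sets $W(xu)$ and $W(u)$ contain the same walks starting at vertices other than $x$. The walks in $W(xu)$ starting at $x$ are $x$ itself and the words $xp$, where $p\in W(u)$ starts at some $y$ with $x\to y$.

**Proof of Theorem A(d).** By (3), the functors $G_x$ preserve the subcategory $\operatorname{rep}Q$ of representations vanishing at $\infty$. Let $Z=(z_{xy})_{x,y\in V}$, and let $E_x$ be the diagonal matrix unit at $x$. Again by (3), $G_x$ acts on dimension vectors by $1-E_x(1-Z)$.

Since $Q$ is acyclic, $1-Z$ is invertible over $\mathbb Z$. The columns of its inverse are the dimension vectors of the indecomposable injectives. In that basis, $G_x$ therefore acts by

$$\theta_x=1-(1-Z)E_x.$$

This matrix fixes the basis vectors $[I_y]$ for $y\ne x$, and sends $[I_x]$ to $\sum_yz_{yx}[I_y]$. This is the representation of [GaM, Fo].

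Give a walk $x_0\cdots x_r$ the weight $z_{x_0x_1}\cdots z_{x_{r-1}x_r}$. Let $S_u$ be the matrix whose $(x,y)$ entry is the total weight of the walks from $x$ to $y$ in $W(u)$. By (∗),

$$S_{xu}=(1-E_x)S_u+E_x(1+ZS_u).$$

Induction on the length of $u$ gives

$$\theta_{u_1}\cdots\theta_{u_m}=1-(1-Z)S_u.$$

So the matrix representing $u$ determines $S_u$. By Theorem B, the representation is faithful as soon as $S_u$ determines $W(u)$. This is clearly so if there is at most one walk between any two vertices.

For an arbitrary acyclic graph, number its edges $0,1,2,\dots$ and give edge $i$ the multiplicity $2^{2^i}$. This does not change the monoid. A walk from $x$ to $y$ repeats no edge and is determined by its set of edges. Distinct walks from $x$ to $y$ thus have distinct powers of $2$ as weights. The binary expansions of the entries of $S_u$ then determine $W(u)$. ∎

This answers the question of [GaM, §3.2] for all Dynkin quivers, and Forsberg's question for all acyclic graphs.

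**Proof of Corollary C(2).** An update system on an acyclic graph consists of finite sets $\Sigma_x$ and functions $f_x:\prod_{x\to y}\Sigma_y\to\Sigma_x$. Its dynamics monoid is generated by the transformations of $\prod_x\Sigma_x$ that replace coordinate $x$ by the value of $f_x$. These transformations satisfy (1) by [CD, Proposition 2.4].

Let $\Sigma_x$ be the set of all sets of walks starting at $x$, and put

$$f_x\bigl((s_y)_y\bigr)=\{x\}\cup\bigcup_{x\to y}\{xp:p\in s_y\}.$$

By (∗), applying a word $u$ to the state $(\emptyset)_x$ produces $W(u)$, partitioned by starting vertex. By Theorem B, the dynamics monoid is $H(Q)$. ∎

**Example.** With oriented cycles, the matrices $\theta_x$ can lose information for every choice of weights. Take the two triangles $x\to a\to b\to x$ and $x\to c\to d\to x$. Put $s=xab$, $t=xcd$ and $e=xabcd$. The matrix of $e$ has rank one, so $esete$ and $etese$ have the same matrix. However, the walk $sssts$ is a subword of the first word and not of the second, as one sees by matching the five letters $x$. So the functors of Theorem A distinguish the two words.

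For graphs with cycles we therefore use larger matrices. The method is Schützenberger's theory of recognizable series; see [BR].

**Proof of Corollary C(3).** The acyclic case is Theorem A(d). In general, call an integer-valued function $f$ on words *recognizable* if $f(w)=\alpha\mu(w)\beta$, where $\mu$ is a homomorphism from the free monoid to square integer matrices, $\alpha$ is an integer row and $\beta$ is an integer column.

*Reducing a word in two passes.* Define $\lambda(w)$ by reading $w$ from left to right. Delete the current letter $x$ if the part retained so far contains an $x$ that is not followed by any $y$ with $y\to x$. By (2), $\lambda(w)=w$ in $H(Q)$. By construction, $\lambda(w)$ satisfies (in).

Define $\rho$ by the mirror procedure, reading from right to left and using the second identity in (2). Its output satisfies (out). It also preserves (in). Indeed, each deletion changes a factor $xsx$ to $sx$, where $x$ has no arrow to a letter of $s$. Suppose the deleted $x$ lay between two occurrences of some $z$ with $x\to z$. The later occurrence is not in $s$, so the surviving $x$ also lies between them.

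Hence $\rho\lambda(w)$ is a reduced representative of $w$.

*The two passes preserve recognizability.* The procedure $\lambda$ only needs to remember the set $D\subseteq V$ of letters that it would currently delete. Initially $D=\emptyset$. Deleting a letter leaves $D$ unchanged, and retaining $x$ changes it to $\{x\}\cup\{y\in D:x\not\to y\}$.

Given $f(w)=\alpha\mu(w)\beta$, form block matrices indexed by the sets $D$. In block row $D$, the matrix of $x$ has a single block, in the column of the new state. This block is $1$ if $x\in D$, and $\mu(x)$ otherwise. Put $\alpha$ in block $\emptyset$ of the row vector, and $\beta$ in every block of the column vector. This shows that $f\circ\lambda$ is recognizable. By transposition, the same holds for $f\circ\rho$.

*Separating the elements.* For each set $B$ consisting of one vertex or of two adjacent vertices, let $f_B(w)$ be the integer obtained by erasing all letters outside $B$ and reading the letters of $B$ as distinct nonzero ternary digits. This function is recognizable: use $\left(\begin{smallmatrix}3&0\\ \delta&1\end{smallmatrix}\right)$ for the digit $\delta$, and the identity for an erased letter.

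Two words differ by commutations of non-adjacent vertices if and only if all $f_B$ agree on them. One direction is clear. For the other, let $x$ be the first letter of one word. The first $x$ of the other word is preceded by no neighbour of $x$, so we can move it to the front and use induction.

By Theorem B and Lemma 2, the recognizable functions $g_B=f_B\circ\rho\circ\lambda$ are therefore well defined on $H(Q)$ and separate its elements.

Let $H(Q)$ act on integer-valued functions on $H(Q)$ by $(v\cdot g)(w)=g(wv)$. Let $\Lambda$ be the abelian group generated by all translates of the $g_B$. Viewed as a group of functions on words, it lies in the span of finitely many matrix-entry functions. So it is free of finite rank. The action on $\Lambda$ is faithful, because $(v\cdot g_B)(1)=g_B(v)$. ∎

## 6. The role of the hypotheses

**Proposition 6.** *Let $Q$ be connected and acyclic, and not a linearly oriented quiver of type A. Then some $G_u$ is decomposable as an endofunctor of the unframed category $\operatorname{rep}Q$.*

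*Proof.* Let $t$ be a sorted word containing every vertex. Obtain $t'$ from $t$ by deleting the sources, and $t''$ by deleting the sinks. Put $u=t't''$.

A walk that does not start at a source is a subword of $t'$. A walk that does not end at a sink is a subword of $t''$. A walk from a source to a sink is not a subword of $u$, since sources occur only in $t''$ and sinks only in $t'$.

By Lemma 3, the ideal $J_u\subseteq kQ$ is spanned by the maximal paths. Each of these spans a bimodule summand, and so gives a nonzero summand of $G_u$. Every arrow lies on a maximal path, so our assumption on $Q$ implies that there are at least two maximal paths. ∎

In [GaM], a graph may also have unoriented edges, which impose only the braid relation. Theorem A makes no claim about these monoids. In general they cannot be realized by projection functors of any algebra.

**Proposition 7.** *Let $H$ be generated by idempotents $a,b,d$ with relations*

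$$aba=bab,\qquad ada=dad=ad,\qquad bdb=dbd=bd.$$

*Then $abda\ne abdab$ in $H$. However, if the projection functors of three non-isomorphic simple modules over a finite-dimensional algebra satisfy the relations of $H$, then $F_{abda}\cong F_{abdab}$.*

*Proof.* Let $a,b,d$ act on the right of $\{1,\dots,5\}$, with lists of images

$$a=(1,5,4,4,5),\qquad b=(2,2,3,5,5),\qquad d=(1,3,3,5,5).$$

These transformations are idempotent, and

$$aba=bab=(5,5,5,5,5),\quad ada=dad=ad=(1,5,5,5,5),\quad bdb=dbd=bd=(3,3,3,5,5).$$

So they define an action of $H$. We have $1\cdot abda=4$ and $1\cdot abdab=5$.

Now let $J_a,J_b,J_d$ be the annihilators of the three simple modules. As in the proof of Corollary C(1), $F_u\cong F_v$ if and only if $J_u=J_v$. Since $J_b+J_d$ is the whole algebra,

$$J_{abda}=J_{abdab}+J_{abdad}.$$

In $H$, the element $abdad=abad=babd$ is fixed by right multiplication by $b$. Hence $J_{abdad}=J_{abdadb}\subseteq J_{abdab}$, and so $J_{abda}=J_{abdab}$. ∎
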